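\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=magenta,citecolor=red]{hyperref}

\newcommand{\dd}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\Tm}{T^\eta_{\max}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The cusp limit of the twisted conical K\"ahler-Ricci flow]{The cusp limit of the twisted conical K\"ahler-Ricci flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
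Liu and Zhang proved that the twisted conical K\"ahler-Ricci flow with bounded initial potential converges to a unique flow with cusp singularity when the cone angle goes to zero. We give a short proof of their theorem. It rests on one comparison lemma and one Laplacian estimate against a fixed cusp metric. It also improves the short time bound on the limit metric and gives a rate of convergence for the potentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hamilton's Ricci flow \cite{Ham} entered K\"ahler geometry with Cao's parabolic proof \cite{Cao} of the Calabi-Yau theorem. By work of Tsuji \cite{Tsu} and Tian-Zhang \cite{TZ}, its existence time is determined by cohomology. The flow also smooths rough data. Song-Tian \cite{ST} started it from continuous potentials, and Guedj-Zeriahi \cite{GZ} and Di Nezza-Lu \cite{DL} proved existence and uniqueness for the twisted flow from any positive current with zero Lelong numbers.

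Twisting by a fraction of the current of integration along a divisor gives the conical K\"ahler-Ricci flow, studied by Chen-Wang \cite{CW}, Wang \cite{Wang} and Shen \cite{Shen}, among others. Liu-Zhang-Zhang \cite{LZZ} constructed it from currents with zero Lelong numbers, extending work of Li-Shen-Zheng on bounded potentials.

A cone of very small angle should resemble a cusp. For K\"ahler-Einstein metrics with $K_X+L_D$ ample, this was made precise by Guenancia \cite{Gue}. For the flow, Liu-Zhang first treated special initial metrics under the same ampleness assumption \cite{LZ17}, and then the general case \cite{LZ24}. Our purpose is to give a simpler proof of the main theorem of \cite{LZ24}.

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$, $D=\{s=0\}$ is a smooth divisor, $M=X\setminus D$, and $\eta$ is a smooth closed real $(1,1)$-form. Given $\varphi_0\in\PSH(X,\omega)\cap L^\infty(X)$, let $\omega_\gamma(t)$ be the solution with cone angle $2\pi\gamma$ of
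\begin{equation}\label{CK}
\frac{\partial\omega_\gamma(t)}{\partial t}=-\Ric(\omega_\gamma(t))+(1-\gamma)[D]+\eta,\qquad \omega_\gamma(0)=\hat\omega:=\omega+\dd\varphi_0 .
\end{equation}
Its definition is recalled in Section \ref{Pre}. Fix a smooth volume form $\Omega$ and a Hermitian metric $h$ on the line bundle $L_D$, with curvature $\theta$. Put
\begin{gather*}
\ell=\log|s|_h^2,\qquad \psi_o=-\log\ell^2,\qquad \omega_o=\omega+\dd\psi_o,\\
\omega_t=\omega+t\left(-\Ric(\Omega)+\theta+\eta\right),\qquad \Tm=\sup\{t\ge0\mid[\omega_t]\text{ is nef}\}.
\end{gather*}
Factors of $2\pi$ are absorbed so that $\dd\ell=[D]-\theta$. We scale $h$ so that $\ell\le-1$ and $\omega_o$ is a cusp K\"ahler metric.

\begin{thm}\label{main}
When $\gamma\to0$, the flows $\omega_\gamma(t)$ converge, in $\mathcal C^\infty_{loc}((0,\Tm)\times M)$ and as currents on $X$, to a family $\omega(t)=\omega_t+\dd\varphi(t)$ with $\varphi\in\mathcal C^\infty((0,\Tm)\times M)$. This family solves
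\begin{equation}\label{PK}
\frac{\partial\omega(t)}{\partial t}=-\Ric(\omega(t))+[D]+\eta,\qquad\omega(0)=\hat\omega
\end{equation}
in the sense listed below, where $T<\Tm$ is arbitrary and $C$ depends on $T$.
\begin{itemize}
\item[(i)] $e^{-C/t}\omega_o\le\omega(t)\le e^{C/t}\omega_o$ on $(0,T]\times M$.
\item[(ii)] $\partial_t\omega(t)=-\Ric(\omega(t))+\eta$ holds classically on $(0,\Tm)\times M$.
\item[(iii)] The equation in \eqref{PK} is an identity of currents on $(0,\Tm)\times X$.
\item[(iv)] As $t\to0^+$, $\varphi(t)\to\varphi_0$ in $L^1(X)$ and at every point of $M$.
\item[(v)] $\|\varphi(t)-t\psi_o\|_{L^\infty(X)}\le C$ for $t\in[0,T]$.
\item[(vi)] $n\log t-C\le\dot\varphi(t)-\psi_o\le C/t$ on $(0,T]\times M$.
\end{itemize}
\end{thm}

This is \cite[Theorem 1.1]{LZ24}, with $e^{\pm C/t^2}$ improved to $e^{\pm C/t}$ in (i) and with an explicit coefficient of $\log t$ in (vi). In \cite{LZ24}, item (v) is written on $[0,\Tm)$, but the constant obtained there also depends on $T$. Remark \ref{Tdep} shows that this dependence cannot be removed.

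The difficulty is that the usual estimates for \eqref{CK} degenerate as $\gamma\to0$. The proof in \cite{LZ24}, which is the only earlier one we know, compares $\omega_\gamma(t)$ with Guenancia's family of conical metrics and relies on his uniform curvature bound for that family. It uses three test functions for the time derivative of the potential. It also uses smooth approximating flows and two auxiliary elliptic Monge-Amp\`ere equations to handle the initial time. None of these is needed here.

After adding $\gamma t\ell$, the potentials of all the conical flows solve one and the same equation on $M$. An elementary comparison lemma for this equation is applied in three ways.
\begin{itemize}
\item Comparing a solution $u$ with an average of two of its time rescalings shows that $u-nt\log t$ is concave in $t$.
\item Comparing with two explicit barriers bounds the potentials. Concavity then gives both bounds on the time derivative and the sharp lower bound at $t=0$.
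\item Comparing one solution with a rescaled and delayed copy of another gives uniqueness.
\end{itemize}
The only other estimate is the Laplacian estimate, which we make against the fixed metric $\omega_o$. It loses a factor $|s|_h^{-C\gamma}$, and this factor disappears in the limit. We do not recover the intermediate result of \cite{LZ24} that $\omega_\gamma(t)$ is uniformly equivalent to Guenancia's metric up to $D$, which the theorem does not require.

Several of these ideas have earlier sources. The addition of $\gamma t\ell$ occurs in \cite{LZ24}. Its elliptic version is in \cite{Gue}, where it is attributed to Tsuji and Song-Tian. Guenancia also estimates conical K\"ahler-Einstein metrics against a fixed cusp metric in \cite[Section 2]{Gue}. Semi-concavity in time and time rescalings are used by Guedj-Lu-Zeriahi \cite{GLZ}. Di Nezza-Guedj-Lu \cite[Section 1]{DGL} prove the concavity of $u-nt\log t$ for maximal flows with smooth density, by differentiating smooth approximants twice in time, and deduce bounds on $\dot u$ from it. Our comparison lemma is an elementary variant of theirs. The test function in the Laplacian estimate has the form used in \cite{ST,GZ} and, for cusps, in \cite{CLS}. Proving uniqueness by a shift in time goes back to \cite{DL}.

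The uniqueness statement of \cite{LZ24} follows as well.

\begin{cor}\label{uniq}
The flow \eqref{PK} has exactly one solution with properties {\rm(i)--(vi)}. This remains true if {\rm(i)} is weakened to $e^{-C/t^2}\omega_o\le\omega(t)\le e^{C/t^2}\omega_o$ and the coefficient $n$ in {\rm(vi)} is allowed to be any constant.
\end{cor}

Flows with cusp singularity were constructed directly on $M$ by Lott-Zhang \cite{LoZ} and Chau-Li-Shen \cite{CLS}, and as maximal weak solutions by Li-Shen-Zheng (see the account in \cite{LZ24}). They also arise from divisorial initial data \cite{DGL}. We use none of these existence results.

Section \ref{Pre} contains the background and the comparison lemma. The potentials and their time derivatives are estimated in Section \ref{Pot}, and the metrics in Section \ref{High}. Section \ref{Exi} produces subsequential limits. Section \ref{Uni} shows that they coincide and gives the rate of convergence.

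\section{Preliminaries}\label{Pre}

Fix $0<T<\Tm$. The letter $C$ denotes constants which depend on the fixed data and on $T$, but not on $\gamma$. Any further dependence is stated or shown by a subscript.

\smallskip
\noindent{\bf The conical flow.} By \cite[Theorem 1.1 and Section 2]{LZZ}, the flow \eqref{CK} exists as long as the class of $\omega_t-\gamma t\theta$ is K\"ahler, and so on $(0,T]$ for small $\gamma$. We use only its defining properties. Namely, $\omega_\gamma(t)=\omega_t-\gamma t\theta+\dd\varphi_\gamma(t)$ is a positive current on $X$ and a K\"ahler metric on $M$, and the following hold.
\begin{itemize}
\item[(C1)] $\varphi_\gamma$ is smooth on $(0,T]\times M$, where $\dot\varphi_\gamma=\log\left(\omega_\gamma(t)^n/\Omega\right)+(1-\gamma)\ell$.
\item[(C2)] For each $\delta>0$, on $[\delta,T]\times M$ the function $\varphi_\gamma$ is bounded and $\omega_\gamma(t)$ is equivalent to a fixed conical metric. In particular $\omega_\gamma(t)\le C_{\gamma,\delta}\,\omega_o$ there.
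\item[(C3)] As $t\to0^+$, $\varphi_\gamma(t)\to\varphi_0$ in $L^1(X)$ and pointwise on $M$.
\end{itemize}
No uniformity in $\gamma$ is assumed in any of these.

Replacing $(\Omega,h)$ by $(e^g\Omega,e^{-k}h)$, with $g$ smooth and $k\ge0$ constant, changes $\varphi_\gamma$ by $-tg-(1-\gamma)kt$. It changes $\psi_o$ by a bounded function and $\omega_o$ to an equivalent metric. Our statements are therefore unaffected, and we may adapt $\Omega$ and the scale of $h$ to $T$.

\smallskip
\noindent{\bf Classical results.} We use four standard facts, none of which involves conical metrics.
\begin{itemize}
\item[(F1)] \emph{The cusp metric} \cite{CG,Kob,TY}. The metric $\omega_o$ has bounded curvature on $M$. In coordinates with $D=\{z_n=0\}$, it is equivalent to $\sum_{j<n}|dz_j|^2+|dz_n|^2/(|z_n|^2\log^2|z_n|^2)$. In particular $\log(\omega_o^n/\Omega)+\ell-\psi_o$ is bounded.
\item[(F2)] \emph{Hartogs' lemma} \cite[Section 3.2]{Hor}. Let $u_j,u\in\PSH(X,A\omega)$ for some $A>0$, with $u_j\to u$ in $L^1(X)$. If $g$ is continuous on a compact set $K$, then $\limsup_j\sup_K(u_j-g)\le\sup_K(u-g)$.
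\item[(F3)] \emph{The Aubin-Yau inequality} \cite{Yau,BG}. There is a constant $B_0$, depending only on $n$ and a lower bound for the bisectional curvature of $\omega_o$, such that every K\"ahler metric $\xi$ on $M$ satisfies
\[
\Delta_\xi\log\tr_{\omega_o}\xi\ge-\frac{\tr_{\omega_o}\Ric(\xi)}{\tr_{\omega_o}\xi}-B_0\,\tr_\xi\omega_o .
\]
\item[(F4)] \emph{Interior Evans-Krylov and Schauder estimates} \cite{BG}. Let $w$ be a smooth solution of $\dot w=\log\det(w_{j\bar k})+g$ on an open subset of $\mathbb R\times\mathbb C^n$, with $g$ smooth. Suppose that $|w|\le\Lambda$ and $\Lambda^{-1}I\le(w_{j\bar k})\le\Lambda I$. Then each derivative of $w$ is bounded on each compact subset, by a constant depending on $w$ only through $\Lambda$ and $g$.
\end{itemize}

\smallskip
\noindent{\bf One equation for all angles.} For a real $(1,1)$-form $\xi$ on $M$, set $F(\xi)=\log(\xi^n/\Omega)+\ell$ where $\xi>0$, and $F(\xi)=-\infty$ elsewhere. At each point $F$ is increasing and concave. For $\lambda>0$ and $\xi>0$ we have, using (F1),
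\begin{equation}\label{F}
F(\lambda\xi)=F(\xi)+n\log\lambda,\qquad\Big|F(\xi)-\psi_o-\log\frac{\xi^n}{\omega_o^n}\Big|\le C.
\end{equation}
Write $\omega[u](t)=\omega_t+\dd u(t)$ on $M$, and consider the equation
\begin{equation}\label{E}
\dot u=F(\omega[u]).
\end{equation}
A smooth function on $I\times M$, where $I\subset(0,T]$ is an interval, is a \emph{sub-solution} if $\dot u\le F(\omega[u])$. It is a \emph{super-solution} if $\dot u\ge F(\omega[u])$. Sub-solutions satisfy $\omega[u]>0$ and form a convex set. Since $\dd\ell=-\theta$ on $M$, (C1) says that
\[
u_\gamma:=\varphi_\gamma+\gamma t\ell
\]
solves \eqref{E}, with $\omega[u_\gamma]=\omega_\gamma(t)$.

The class $[\omega_T]$ is K\"ahler, so we choose $\Omega$ with $\omega_T>0$. Then $\omega_t\ge2\kappa\omega$ on $[0,T]$ for some $\kappa>0$. On $M$ we have
\[
\dd\psi_o=\frac{2\theta}{\ell}+P,\qquad P=\frac{2\sqrt{-1}\,\partial\ell\wedge\bar\partial\ell}{\ell^2}\ge0 .
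\]
Scaling $h$ makes $\theta/\ell$ as small as we wish. We can therefore fix $h$ and $c\in(0,1)$ such that
\begin{equation}\label{pos}
\omega_t-(\alpha+\beta t)\theta+t\dd\psi_o\ \ge\ \kappa\omega+tP\ \ge\ ct\,\omega_o
\qquad\text{for }t\in[0,T],\ \alpha,\beta\in[0,c].
\end{equation}
We also take $c$ so small that $\omega_T-cT\theta>0$, and we consider only $\gamma\le c$. These choices remain valid if $T$ is decreased.

\begin{lem}\label{bar}
There is a constant $C_*>0$ such that, with $\rho=t\psi_o+nt\log t-C_*t$, the function $\rho+(\alpha+\beta t)\ell$ is a sub-solution for all $\alpha,\beta\in[0,c]$. For each $f\in\mathcal C^\infty(X)$ there is $C_f>0$ such that $f+t\psi_o+C_ft$ is a super-solution.
\end{lem}

\begin{proof}
The time derivative of the first function is at most $\psi_o+n\log t+n-C_*$. By \eqref{pos} and \eqref{F}, the right side of \eqref{E} is at least $F(ct\omega_o)\ge\psi_o+n\log t-C$. For the second function, $\omega_t+\dd(f+t\psi_o)$ is at most a constant multiple of $\omega_o$, and \eqref{F} applies again.
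\end{proof}

\begin{lem}[Comparison]\label{comp}
Let $0\le t_0<t_1\le T$. Let $u$ be a sub-solution and $v$ a super-solution on $(t_0,t_1]\times M$. Assume that
\begin{itemize}
\item[(a)] $u-v$ and $ct\ell-v$ are bounded above;
\item[(b)] $\limsup_{t\to t_0^+}\sup_K\left(u(t)-v(t)\right)\le0$ for each compact $K\subset M$.
\end{itemize}
Then $u\le v$.
\end{lem}

\begin{proof}
Put $w=\rho+c(1+t)\ell-t-N$. By (a), we can choose the constant $N$ so that $w-v\le c\ell$. For $\epsilon\in(0,1)$ let $z=(1-\epsilon)u+\epsilon w$. Lemma \ref{bar} and the concavity of $F$ give $\dot z\le F(\omega[z])-\epsilon$. Moreover
\[
z-v\le(1-\epsilon)(u-v)+\epsilon c\ell .
\]
By (a), $z-v$ tends to $-\infty$ at $D$, uniformly in $t$. If it is positive somewhere, then by (b) it attains its maximum in $(t_0,t_1]\times M$. At that point $\omega[z]\le\omega[v]$, and
\[
\dot z\ge\dot v\ge F(\omega[v])\ge F(\omega[z])\ge\dot z+\epsilon,
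\]
which is absurd. Hence $z\le v$, and we let $\epsilon\to0$.
\end{proof}

\section{Uniform estimates on the potentials}\label{Pot}

We first prove concavity in time, for conical and cusp solutions at once.

\begin{defi}
Put $\chi_0=\psi_o$, and $\chi_\gamma=\gamma\ell$ for $0<\gamma\le c$. A solution $u$ of \eqref{E} on $(0,T]\times M$ has \emph{type $\gamma$} if $u-t\chi_\gamma$ is bounded on $[\delta,T]\times M$ for each $\delta>0$.
\end{defi}

By (C2), $u_\gamma$ has type $\gamma$. For a solution $u$ of any type, $ct\ell-u$ is bounded above on $[\delta,T]\times M$, because $c\ell-\chi_\gamma$ is bounded above.

\begin{pro}\label{conc}
If $u$ has type $\gamma\in[0,c]$, then $t\mapsto u(t,x)-nt\log t$ is concave on $(0,T]$ for each $x\in M$. In particular, if $u(t)\to u_0$ pointwise on $M$ as $t\to0^+$, then
\begin{equation}\label{chord}
u(\lambda T)\ge(1-\lambda)u_0+\lambda u(T)+n\lambda T\log\lambda\qquad\text{for }0<\lambda\le1.
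\end{equation}
\end{pro}

\begin{proof}
Let $\tau_1,\tau_2\in(0,T)$, and let $p_1,p_2>0$ with $p_1+p_2=1$. Put $\tau=\sum p_i\tau_i$ and $a_i=\tau_i/\tau$, so that $\sum p_ia_i=1$. For small $\delta>0$, define
\[
z(\delta+r)=\sum_i p_i\big(u(\delta+a_ir)-na_ir\log a_i\big),\qquad0\le r\le\tau .
\]
Write $\xi_i=\omega[u](\delta+a_ir)$. Since $\omega_t$ is affine in $t$, we have $\omega[z]=\sum p_i\xi_i$. By \eqref{F} and the concavity of $F$, used with the weights $p_ia_i$,
\[
\dot z=\sum_ip_ia_i\,F(\xi_i/a_i)\le F\Big(\sum_ip_i\xi_i\Big)=F(\omega[z]).
\]
So $z$ is a sub-solution. The difference $z-u$ is continuous on $[\delta,\delta+\tau]\times M$ and vanishes at time $\delta$. It is bounded, because the multiples of $\chi_\gamma$ cancel. Lemma \ref{comp} gives $z(\delta+\tau)\le u(\delta+\tau)$. Letting $\delta\to0$, we obtain
\[
\sum_ip_i\big(u(\tau_i)-n\tau_i\log\tau_i\big)\le u(\tau)-n\tau\log\tau .
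\]
Concavity extends to $t=T$ by continuity, and to $t=0$ if $u$ has a limit there. Then \eqref{chord} says that the graph lies above its chord over $[0,T]$.
\end{proof}

\begin{pro}\label{C0}
Let $f\in\mathcal C^\infty(X)$ with $f\ge\varphi_0$. For $0<\gamma\le c$, on $(0,T]\times M$ we have
\begin{equation}\label{C0e}
\varphi_0+nt\log t-Ct\ \le\ \varphi_\gamma-t\psi_o\ \le\ f+C_ft+\gamma t|\ell| .
\end{equation}
\end{pro}

\begin{proof}
For the upper bound, apply Lemma \ref{comp} with $t_0=0$ to $u_\gamma$ and $f+t\psi_o+C_ft$. By (C3) and (F2), $\limsup_{t\to0^+}\sup_X(\varphi_\gamma(t)-f)\le0$, which gives (b). Together with (C2), this shows that $\varphi_\gamma$ is bounded above. So is $\gamma\ell-\psi_o$, and (a) follows.

For the lower bound, subtract $\gamma t\ell$ from both sides of \eqref{chord} for $u_\gamma$, with $\lambda=t/T$:
\begin{equation}\label{chord2}
\varphi_\gamma(t)\ge\Big(1-\frac tT\Big)\varphi_0+\frac tT\,\varphi_\gamma(T)+nt\log\frac tT .
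\end{equation}
Since $\varphi_\gamma(T)$ is bounded, $\varphi_\gamma(t)\ge\varphi_0+nt\log t-C_\gamma t$. This verifies (a) and (b), with $t_0=0$, for the sub-solution $\inf_X\varphi_0+\rho+\gamma t\ell$ and the solution $u_\gamma$. Lemma \ref{comp} then yields $\varphi_\gamma(T)\ge T\psi_o-C$, with $C$ independent of $\gamma$. Inserting this in \eqref{chord2} proves the lower bound.
\end{proof}

\begin{cor}\label{dot}
For $0<\gamma\le c$, on $(0,T)\times M$ we have
\begin{equation}\label{dote}
n\log t-\frac{C+\gamma T|\ell|}{T-t}\ \le\ \dot u_\gamma-\psi_o\ \le\ \frac Ct .
\end{equation}
\end{cor}

\begin{proof}
The function $w=u_\gamma-t\psi_o-nt\log t$, with $w(0)=\varphi_0$, is concave on $[0,T]$. Hence
\[
\frac{w(T)-w(t)}{T-t}\le\dot w(t)=\dot u_\gamma-\psi_o-n\log t-n\le\frac{w(t)-\varphi_0}{t}.
\]
By \eqref{C0e} with $f=\sup_X\varphi_0$, we have $-C-\gamma T|\ell|\le w\le C$, and \eqref{dote} follows.
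\end{proof}

\section{High order estimates}\label{High}

We now compare $\omega_\gamma(t)$ with $\omega_o$. No extra barrier along $D$ is needed, because $\varphi_\gamma-t\psi_o$ already tends to $+\infty$ there.

\begin{pro}\label{C2}
For each $T'<T$ there is a constant $C'$, independent of $\gamma\in(0,c]$, such that
\begin{equation}\label{C2e}
e^{-C'/t}\,|s|_h^{2C'\gamma}\,\omega_o\le\omega_\gamma(t)\le e^{C'/t}\,|s|_h^{-2C'\gamma}\,\omega_o\qquad\text{on }(0,T']\times M.
\end{equation}
\end{pro}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of $\omega_\gamma(t)$ with respect to $\omega_o$. Put
\[
S=\sum_i\lambda_i,\qquad G=\varphi_\gamma-t\psi_o,\qquad\Box=\frac{\partial}{\partial t}-\Delta_{\omega_\gamma(t)} .
\]
On $M$ we have $\partial_t\omega_\gamma(t)=-\Ric(\omega_\gamma(t))+\eta$. Also $\tr_{\omega_o}\eta$ is bounded and $1/S\le\sum1/\lambda_i$. So (F1) and (F3) give a constant $B>0$, independent of $\gamma$, with
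\[
\Box\log S\le\frac{\tr_{\omega_o}\eta}{S}+B_0\sum_i\frac1{\lambda_i}\le B\sum_i\frac1{\lambda_i}.
\]
Since $\dot\varphi_\gamma=F(\omega_\gamma(t))-\gamma\ell\ge F(\omega_\gamma(t))$, \eqref{F} and \eqref{pos} give
\[
\Box G=\dot\varphi_\gamma-\psi_o-n+\tr_{\omega_\gamma(t)}\left(\omega_t-\gamma t\theta+t\dd\psi_o\right)
\ge\sum_i\Big(\log\lambda_i+\frac{ct}{\lambda_i}\Big)-C .
\]
Let $A=(B+2)/c\ge2$ and $0<\delta<T$. On $[\delta,T]\times M$, the function
\[
H=(t-\delta)\log S-AG
\]
satisfies
\begin{equation}\label{box}
\begin{split}
\Box H&\le\log S-\sum_i\Big(A\log\lambda_i+\frac t{\lambda_i}\Big)+C\\
&\le-(A-1)\log\lambda_1-(n-1)A\log t+C .
\end{split}
\end{equation}
In the second line we used $S\le n\lambda_1$ and, for $i\ge2$, the inequality $A\log\lambda+t/\lambda\ge A\log(t/A)$, which holds for all $\lambda>0$.

By (C2), $S$ and $\varphi_\gamma$ are bounded on $[\delta,T]\times M$. So $H$ tends to $-\infty$ at $D$, uniformly in $t$, and attains its maximum. Recall from \eqref{C0e} that $-C\le G\le C+\gamma t|\ell|$. If the maximum occurs at $t=\delta$, then $H\le C$. Otherwise $\Box H\ge0$ at the maximum point, where \eqref{box} gives $\log S\le C(1+|\log t|)$. Since $t|\log t|$ is bounded, again $H\le C$. These constants do not depend on $\delta$. Letting $\delta\to0$, we get
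\[
\log\lambda_1\le\log S\le\frac{C+AG}{t}\le\frac Ct+A\gamma|\ell| .
\]
This is the upper bound in \eqref{C2e}. For the lower bound, \eqref{F} and \eqref{E} give
\[
\log\lambda_n\ge\sum_i\log\lambda_i-(n-1)\log\lambda_1\ge\dot u_\gamma-\psi_o-C-(n-1)\log\lambda_1,
\]
and we apply \eqref{dote} with $t\le T'$.
\end{proof}

\begin{cor}\label{Ck}
The family $(u_\gamma)_{0<\gamma\le c}$ is bounded in $\mathcal C^k$ on each compact subset of $(0,T)\times M$, for each $k$.
\end{cor}

\begin{proof}
Locally $\omega_t=\dd(\phi_1+t\phi_2)$ with $\phi_1,\phi_2$ smooth. The function $u_\gamma+\phi_1+t\phi_2$ solves an equation as in (F4), with $g$ independent of $\gamma$. The required bounds are \eqref{C0e} and \eqref{C2e}.
\end{proof}

\section{Existence}\label{Exi}

\begin{thm}\label{sub}
Every sequence $\gamma_i\to0$ has a subsequence along which $\varphi_{\gamma_i}$ converges in $\mathcal C^\infty_{loc}((0,T)\times M)$ to a solution $\varphi$ of \eqref{E}. Along this subsequence $\omega_{\gamma_i}(t)\to\omega(t):=\omega_t+\dd\varphi(t)$ as currents. Properties {\rm(i)--(vi)} of Theorem \ref{main} hold up to any time $T'<T$.
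\end{thm}

\begin{proof}
Corollary \ref{Ck} provides a subsequence along which $u_{\gamma_i}$ converges in $\mathcal C^\infty_{loc}$ to some $\varphi$. The functions $\varphi_{\gamma_i}=u_{\gamma_i}-\gamma_it\ell$ have the same limit. Passing to the limit in \eqref{C2e} and \eqref{dote} gives (i) and (vi). In particular $\omega[\varphi]>0$, and $\varphi$ solves \eqref{E}.

By \eqref{C0e}, $|\varphi_\gamma|\le C(1+|\ell|)$, and $\ell\in L^1(X)$. So $\varphi_{\gamma_i}\to\varphi$ in $L^1(X)$ at each time, and also in $L^1((0,T)\times X)$. This gives convergence of the currents, both at each time and on space-time.

The limit of \eqref{C0e} is
\[
\varphi_0+nt\log t-Ct\le\varphi(t)-t\psi_o\le f+C_ft\qquad\text{for all smooth }f\ge\varphi_0 .
\]
This contains (v). The function $\varphi_0$ is upper semi-continuous, so it is the pointwise infimum of such $f$. Hence $\varphi(t)\to\varphi_0$ at each point of $M$, and in $L^1(X)$ by dominated convergence. This is (iv).

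By (v) and (vi), $\varphi$ and $\dot\varphi$ are locally integrable on $(0,T)\times X$. By Fubini's theorem, $\dot\varphi$ is the distributional time derivative of $\varphi$. Thus $\dot\varphi=\log(\omega(t)^n/\Omega)+\ell$ is an identity of distributions on $(0,T)\times X$. The Ricci current is by definition $\Ric(\omega(t))=\Ric(\Omega)-\dd\log(\omega(t)^n/\Omega)$. Applying $\dd$ to the identity gives
\[
\frac{\partial\omega(t)}{\partial t}=-\Ric(\Omega)+\theta+\eta+\dd\dot\varphi=-\Ric(\omega(t))+[D]+\eta .
\]
This is (iii), and its restriction to $M$ is (ii).
\end{proof}

\section{Uniqueness}\label{Uni}

Since $\varphi_0$ need not be continuous, Hartogs' lemma cannot compare two solutions directly at $t=0$. We delay one of them, and \eqref{chord} supplies the continuous function that Hartogs' lemma requires. Note that the time slices of a sub-solution which is bounded above extend uniquely to $\omega_t$-psh functions on $X$.

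\begin{thm}\label{comp0}
Let $v$ be a solution of type $\gamma\in[0,c]$ such that $v(t)\to\varphi_0$ pointwise on $M$ as $t\to0^+$. Let $u$ be a sub-solution on $(0,T]\times M$ such that $u-t\chi_\gamma$ is bounded above. Assume that $u(t)\to u_0$ in $L^1(X)$, where $u_0\in\PSH(X,\omega)$ and $u_0\le\varphi_0$. Then $u\le v$.
\end{thm}

\begin{proof}
Fix $\lambda\in(0,1)$. Write $t\in(\lambda T,T]$ as $t=(1-\lambda)\sigma+\lambda T$ with $\sigma\in(0,T]$, and define
\[
z(t)=(1-\lambda)\big(u(\sigma)+n\sigma\log(1-\lambda)\big)+\lambda\big(v(T)+nT\log\lambda\big).
\]
Then $\omega[z](t)=(1-\lambda)\omega[u](\sigma)+\lambda\omega[v](T)\ge(1-\lambda)\omega[u](\sigma)$, and so
\[
\dot z(t)=\dot u(\sigma)+n\log(1-\lambda)\le F\big((1-\lambda)\omega[u](\sigma)\big)\le F(\omega[z](t)).
\]
We apply Lemma \ref{comp} to $z$ and $v$ on $(\lambda T,T]$. Condition (a) holds because $z-t\chi_\gamma$ is bounded above and $v-t\chi_\gamma$ is bounded. To check (b), consider the continuous function
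\[
g=\frac{v(\lambda T)-\lambda v(T)-n\lambda T\log\lambda}{1-\lambda}\qquad\text{on }M.
\]
By \eqref{chord}, $g\ge\varphi_0\ge u_0$. As $\sigma\to0^+$, we have $z(t)-v(t)=(1-\lambda)(u(\sigma)-g)+o(1)$ uniformly on compact subsets of $M$. So (b) follows from (F2). Thus $z\le v$. Letting $\lambda\to0$ at fixed $(t,x)$ gives $u\le v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T'<T$. Any two limits given by Theorem \ref{sub} have type $0$ on $(0,T']$ and satisfy (iv) and (v). By Theorem \ref{comp0}, with $T'$ in place of $T$, each lies below the other. So the whole family $\varphi_\gamma$ converges on $(0,T)\times M$, and its limit has the properties in Theorem \ref{sub}. Since $T'<T<\Tm$ are arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uniq}]
Let $\omega_t+\dd\phi(t)$ be another solution, and fix $T<\Tm$. We only have to normalize $\phi$ so that it solves \eqref{E}. At each time, $\dot\phi-F(\omega[\phi])$ is pluriharmonic on $M$ by (ii). It is bounded by \eqref{F} and the weakened forms of (i) and (vi). So it extends to $X$ and is constant. Hence there is a smooth function $b$ on $(0,T]$ such that $u=\phi+b(t)$ solves \eqref{E}. By (v), $u$ has type $0$.

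By Proposition \ref{conc} and (iv), the limit $b(0^+)$ exists in $[-\infty,+\infty)$. By (v), $u(\delta)\le b(\delta)+C+\delta\psi_o$ with $C$ independent of $\delta$. Lemmas \ref{bar} and \ref{comp} on $(\delta,T]$ then give $u\le b(\delta)+C+t\psi_o+Ct$, and so $b(T)\le b(\delta)+C$. Thus $b(0^+)$ is finite, and after subtracting a constant it is $0$. Now Theorem \ref{comp0}, applied in both directions, gives $u=\varphi$.
\end{proof}

The same comparison gives a rate of convergence, which was not needed above.

\begin{cor}
For each $T<\Tm$ and all small $\gamma>0$,
\[
-C\gamma\le\varphi_\gamma-\varphi\le\gamma t\,\big|\log|s|_h^2\big|\qquad\text{on }(0,T]\times M.
\]
\end{cor}

\begin{proof}
By \eqref{C0e}, Theorem \ref{comp0} applies to $u=u_\gamma$ and the type $0$ solution $v=\varphi$. This gives the upper bound. It also applies to the type $\gamma$ solution $v=u_\gamma$ and the sub-solution
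\[
u=\Big(1-\frac\gamma c\Big)\varphi+\frac\gamma c\Big(\inf_X\varphi_0+\rho+ct\ell\Big).
\]
This gives the lower bound, because $\rho-\varphi$ is bounded by (v).
\end{proof}

\begin{rem}\label{Tdep}
The constant in (v) must depend on $T$, even when $\Tm$ is finite. By \cite[Example 1.7]{DPS}, there are a ruled surface $X$ and a nef curve $\Gamma\subset X$ such that $[\Gamma]$ is the only closed positive current in its class. Take any $\omega$ and $D$, and choose $\eta$ so that $[\omega_1]$ is this class. Then $\Tm=1$. Suppose that the oscillation of $\varphi(t)-t\psi_o$ were bounded on $[0,1)$. After adding constants, a sequence $\varphi(t_j)$ with $t_j\to1$ would converge to an $\omega_1$-psh function bounded below by $\psi_o-C$. Such a function has zero Lelong numbers, so its current is not $[\Gamma]$. This is a contradiction.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BG} S. Boucksom and V. Guedj, \emph{Regularizing properties of the K\"ahler-Ricci flow}, in: An introduction to the K\"ahler-Ricci flow, Lecture Notes in Math. 2086, Springer, 2013, 189--237.

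\bibitem{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985), 359--372.

\bibitem{CG} J. Carlson and P. Griffiths, \emph{A defect relation for equidimensional holomorphic mappings between algebraic varieties}, Ann. of Math. 95 (1972), 557--584.

\bibitem{CLS} A. Chau, K.-F. Li and L. Shen, \emph{K\"ahler-Ricci flow of cusp singularities on quasi projective varieties}, arXiv:1708.02717.

\bibitem{CW} X. Chen and Y. Wang, \emph{Bessel functions, heat kernel and the conical K\"ahler-Ricci flow}, J. Funct. Anal. 269 (2015), 551--632.

\bibitem{DPS} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994), 295--345.

\bibitem{DGL} E. Di Nezza, V. Guedj and C. H. Lu, \emph{K\"ahler-Ricci flow: from divisors to cusps}, arXiv:2606.15816.

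\bibitem{DL} E. Di Nezza and C. H. Lu, \emph{Uniqueness and short time regularity of the weak K\"ahler-Ricci flow}, arXiv:1411.7958.

\bibitem{GLZ} V. Guedj, C. H. Lu and A. Zeriahi, \emph{Pluripotential K\"ahler-Ricci flows}, arXiv:1810.02121.

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Regularizing properties of the twisted K\"ahler-Ricci flow}, arXiv:1306.4089.

\bibitem{Gue} H. Guenancia, \emph{K\"ahler-Einstein metrics: from cones to cusps}, arXiv:1504.01947.

\bibitem{Ham} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem{Hor} L. H\"ormander, \emph{Notions of convexity}, Progress in Mathematics 127, Birkh\"auser, 1994.

\bibitem{Kob} R. Kobayashi, \emph{K\"ahler-Einstein metric on an open algebraic manifold}, Osaka J. Math. 21 (1984), 399--418.

\bibitem{LZZ} J. Liu, S. Zhang and X. Zhang, \emph{Regularizing property of the twisted conical K\"ahler-Ricci flow}, arXiv:2406.08778.

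\bibitem{LZ17} J. Liu and X. Zhang, \emph{Cusp K\"ahler-Ricci flow on compact K\"ahler manifold}, arXiv:1705.05129.

\bibitem{LZ24} J. Liu and X. Zhang, \emph{Limit behavior of the twisted conical K\"ahler-Ricci flow with change in the cone angle}, arXiv:2406.04590.

\bibitem{LoZ} J. Lott and Z. Zhang, \emph{Ricci flow on quasi-projective manifolds}, Duke Math. J. 156 (2011), 87--123.

\bibitem{Shen} L. Shen, \emph{Maximal time existence of unnormalized conical K\"ahler-Ricci flow}, arXiv:1411.7284.

\bibitem{ST} J. Song and G. Tian, \emph{The K\"ahler-Ricci flow through singularities}, arXiv:0909.4898.

\bibitem{TY} G. Tian and S.-T. Yau, \emph{Existence of K\"ahler-Einstein metrics on complete K\"ahler manifolds and their applications to algebraic geometry}, in: Mathematical aspects of string theory, World Scientific, 1987, 574--628.

\bibitem{TZ} G. Tian and Z. Zhang, \emph{On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B 27 (2006), 179--192.

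\bibitem{Tsu} H. Tsuji, \emph{Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988), 123--133.

\bibitem{Wang} Y. Wang, \emph{Smooth approximations of the conical K\"ahler-Ricci flows}, arXiv:1401.5040.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
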